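\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\sZ{\mathcal{Z}}
\def\sL{\mathcal{L}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{Frobenius constants of Beauville's families are cyclotomic multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Consider the family of elliptic curves $4+(x+\frac1x)(y+\frac1y)=\frac1t$. For $0<t<\frac18$ the curve has an oval in the quadrant $x,y>0$, which shrinks to a point at $t=\frac18$. Let $\delta(t)$ be the period over this oval, scaled so that $\delta(t)\sim-\log t$ as $t\to0$. The \emph{Frobenius constants} of the family are the Taylor coefficients $\kappa_n$ of
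\[
\kappa(s)=s^2\int_0^{1/8}t^{s-1}\delta(t)\,dt=\frac{s^2}4\int_0^\infty\!\!\int_0^\infty\Bigl(4+\bigl(x+\tfrac1x\bigr)\bigl(y+\tfrac1y\bigr)\Bigr)^{-s}\frac{dx\,dy}{xy}.
\]
Constants of this kind first appeared in the work of Golyshev and Zagier~\cite{GZ}. Bloch and Vlasenko~\cite{BV} related them to Mellin transforms, proved that they are periods and computed them for hypergeometric operators. Their Hodge theory is developed further in~\cite{Kerr}.

Our example is one of Beauville's families with four singular fibres,~\cite{Beau}. Experiments in \cite[Example 28]{BV} suggested that Frobenius constants of such families involve zeta values. Roy and Vlasenko~\cite{RV} studied six of the corresponding operators, labelled {\bf A} and {\bf C}--{\bf G}. They wrote each $\kappa_n$ as a regularized iterated integral of modular forms and evaluated $\kappa_0,\kappa_1,\kappa_2$. Case {\bf G} is hypergeometric. In the other five cases they conjectured nine values of $\kappa_3,\kappa_4,\kappa_5$, and six more entries of their table stayed unidentified. To our knowledge none of these fifteen entries has been settled since.

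We determine $\kappa_n$ for every $n$ in all these cases. Theorem~\ref{thm-main} says that it is an explicit rational combination of cyclotomic multiple zeta values of weight $n$ and level $1,2,3,4$ or $6$. Theorem~\ref{thm-values} proves the nine conjectures and gives closed forms for the unidentified constants $\kappa_4$. Both results are unconditional. Theorem~\ref{thm-sharp} assumes the period conjecture. It shows that our levels cannot be lowered, and it lists exactly those $n$ for which $\kappa_n$ is a polynomial in zeta values.

In Section~\ref{sec:system} we write $\kappa(s)$ as a double integral like the one above. The inner integral satisfies a Fuchsian system which is linear in $s$ and is singular only at $0$, $\infty$ and roots of unity. Section~\ref{sec:values} contains the evaluations and Section~\ref{sec:sharp} the proof of sharpness. Several ingredients are known. Laurent polynomial models of these families are found in~\cite{SB,Gor}, and such models are applied to Frobenius constants in~\cite{Kerr}. In case {\bf D} our double integral is Beukers' integral~\cite{Beu} with a complex exponent, and integrals of that type are known to expand in multiple zeta values,~\cite{Ter,Br09}. The idea that motivic derivations act on such expansions through small matrices comes from~\cite{SS,BD}.

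Let us indicate what the missing constant $\kappa_4$ is in our example, which is case {\bf E}. Put $\mu(s)=s^2\int_0^{1/8}t^s\delta(t)dt$. Proposition~\ref{reflection} below gives
\[
\kappa(s)\kappa(-s)-32\,\mu(s)\mu(-s)=\Bigl(\frac{\pi s}{\sin\pi s}\Bigr)^2-\frac{\pi^2s^2}2 .
\]
We have $\kappa(s)=1-\frac{\pi^2}{12}s^2+\dots$ and $\mu(s)=\frac12C_4s^2+\dots$, where $C_4$ is Catalan's constant. The coefficient of $s^4$ now yields $\kappa_4=\frac{43}{1440}\pi^4+4C_4^2$.

\section{Frobenius constants and cyclotomic multiple zeta values}\label{sec:results}

We work with the operators
\[
L=\theta^2-t\bigl(A\,\theta(\theta+1)+\lambda\bigr)+Bt^2(\theta+1)^2,\qquad\theta=t\frac d{dt},
\]
and the singular points $c$ given in Table~\ref{operators}. The labels are Zagier's,~\cite{Zag}. As in~\cite{RV}, we do not treat his case {\bf B}, where $1-At+Bt^2$ has no real root.

\begin{table}[ht]
\caption{The operators, the point $c$ and the level $N$.}\label{operators}
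\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc|c|c}
case&$A$&$B$&$\lambda$&$c$&$N$\\ \hline
{\bf A}&$7$&$-8$&$2$&$1/8$&$2$\\
{\bf C}&$10$&$9$&$3$&$1/9$&$3$\\
{\bf D}&$11$&$-1$&$3$&$(5\sqrt5-11)/2$&$1$\\
{\bf E}&$12$&$32$&$4$&$1/8$&$4$\\
{\bf F}&$17$&$72$&$6$&$1/9$&$6$\\
{\bf G}&$0$&$-16$&$0$&$1/4$&$1$
\end{tabular}
\end{table}

Let $\phi_0(t)=1+\lambda t+\dots$ be the power series solution. Let $\delta(t)$ be the solution on $(0,c]$ which is analytic at $c$ and satisfies $\delta(t)\sim-\log t$ as $t\to0$. Any solution not proportional to $\delta$ has a logarithmic singularity at $c$. Put
\[
M(s)=\int_0^ct^{s-1}\delta(t)\,dt,\quad\kappa(s)=s^2M(s)=\sum_{n\ge0}\kappa_ns^n,\quad\mu(s)=s^2M(s+1)=\sum_{n\ge2}\mu_ns^n .
\]
In the modular notation of~\cite{RV} one has $\delta(t(z))=-2\pi i\,zf(z)$, so these $\kappa_n$ are the constants considered there. We take from \cite[\S2]{RV} that $\kappa_0=1$, $\kappa_1=0$ and
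\begin{equation}\label{func-eq}
s^2M(s)=\bigl(As(s+1)+\lambda\bigr)M(s+1)-B(s+1)^2M(s+2).
\end{equation}
This equation continues $M$ meromorphically to $\C$.

\begin{proposition}\label{reflection}
In all cases of Table~\ref{operators} one has
\begin{equation}\label{refl}
\kappa(s)\kappa(-s)-B\,\mu(s)\mu(-s)=\Bigl(\frac{\pi s}{\sin\pi s}\Bigr)^2+\Bigl(2\kappa_2-\frac{\pi^2}3\Bigr)s^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $W(s)=s^2\bigl(M(s)M(-s)-BM(1+s)M(1-s)\bigr)$. Replacing $s$ by $-1-s$ in~\eqref{func-eq} gives
\[
(s+1)^2M(-1-s)=\bigl(As(s+1)+\lambda\bigr)M(-s)-Bs^2M(1-s).
\]
Multiply this by $M(s+1)$, multiply~\eqref{func-eq} by $M(-s)$ and subtract. The result is $W(s+1)=W(s)$. In the strip $|\mathrm{Re}\,s|\le\frac12$ the only pole of $W$ is at $0$, where $W(s)=s^{-2}+2\kappa_2+O(s^2)$. Integration by parts shows that $M(s)=O(1/|s|)$ for $\frac12\le\mathrm{Re}\,s\le\frac52$. By~\eqref{func-eq} the same bound holds for $|\mathrm{Re}\,s|\le\frac12$, $|\mathrm{Im}\,s|\ge1$. Hence $W(s)-\pi^2/\sin^2\pi s$ is entire and bounded, so it equals its value $2\kappa_2-\pi^2/3$ at $0$.
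\end{proof}

We write $I(a_0;a_1,\dots,a_n;a_{n+1})$ for the iterated integral of $\frac{dw}{w-a_1},\dots,\frac{dw}{w-a_n}$ from $a_0$ to $a_{n+1}$. The form $\frac{dw}{w-a_1}$ is integrated first, paths from $0$ are straight, and divergent integrals are shuffle regularized. Let $\sZ^{(N)}_n$ be the $\Q$-span of the numbers $I(0;a_1,\dots,a_n;1)$ in which every $a_i$ is $0$ or an $N$th root of unity. Equivalently, it is spanned by the convergent sums
\[
\sum_{m_1>\dots>m_r>0}\frac{\alpha_1^{m_1}\cdots\alpha_r^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}},\qquad\alpha_i^N=1,\quad k_1+\dots+k_r=n,
\]
the \emph{cyclotomic multiple zeta values} of weight $n$ and level $N$. For $N=1$ these are the multiple zeta values $\zeta(k_1,\dots,k_r)$. One has $\sZ^{(N)}_m\sZ^{(N)}_n\subset\sZ^{(N)}_{m+n}$, and we put $\sZ^{(N)}=\sum_n\sZ_n^{(N)}$.

\begin{theorem}\label{thm-main}
In all cases of Table~\ref{operators} and for every $n\ge0$ one has $\kappa_n\in\sZ_n^{(N)}$.
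\end{theorem}

The proof gives a finite formula for each $\kappa_n$, see~\eqref{explicit}. For small $n$ there are short expressions. Denote
\[
C_3=\sum_{m\ge1}\Bigl(\frac{-3}m\Bigr)\frac1{m^2},\qquad C_4=\sum_{m\ge1}\Bigl(\frac{-4}m\Bigr)\frac1{m^2},\qquad\zeta(\bar a,b)=\sum_{m>k>0}\frac{(-1)^m}{m^ak^b}.
\]

\begin{theorem}\label{thm-values}
The values in Table~\ref{values} are correct. In particular, all values conjectured in~\cite{RV} hold. Moreover, in case {\bf A}
\begin{equation}\label{kappa6}
\kappa_6=\frac{299}{64}\zeta(6)+\frac{81}{64}\zeta(3)^2+\frac{\pi^2}4\,\zeta(\bar3,1).
\end{equation}
\end{theorem}

\begin{table}[ht]
\caption{The first Frobenius constants. The column $\kappa_2$ was proved in~\cite{RV}. The entries $\dagger$ are given by~\eqref{explicit}; see also Theorem~\ref{thm-sharp}(ii).}\label{values}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|ccc}
case&$\kappa_2$&$\kappa_3$&$\kappa_4$&$\kappa_5$\\ \hline
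{\bf A}&$-\frac{\pi^2}6$&$\zeta(3)$&$\frac{\pi^4}{80}$&$-\frac7{16}\zeta(5)-\frac5{16}\pi^2\zeta(3)$\\
{\bf C}&$-\frac{\pi^2}6$&$\frac23\zeta(3)$&$\frac{7\pi^4}{360}+\frac98C_3^2$&$\dagger$\\
{\bf D}&$-\frac{7\pi^2}{30}$&$2\zeta(3)$&$\frac{\pi^4}{180}$&$\zeta(5)-\frac{\pi^2}2\zeta(3)$\\
{\bf E}&$-\frac{\pi^2}{12}$&$-\frac54\zeta(3)$&$\frac{43\pi^4}{1440}+4C_4^2$&$\dagger$\\
{\bf F}&$0$&$-\frac{11}3\zeta(3)$&$\frac{\pi^4}{30}+\frac{225}{16}C_3^2$&$\dagger$
\end{tabular}
\end{table}

Proving that a constant has no simpler expression is a problem of transcendence, and here our result is conditional. By the \emph{period conjecture} we mean that at every level the period map on motivic cyclotomic multiple zeta values is injective, see~\cite[\S1]{Gla}.

\begin{theorem}\label{thm-sharp}
Assume the period conjecture.
\begin{itemize}
\item[(i)] The constant $\kappa_n$ lies in $\Q[\zeta(2),\zeta(3),\dots]$ if and only if $n\le5$ in case {\bf A}, $n\le9$ in case {\bf D}, and $n\le3$ in cases {\bf C}, {\bf E}, {\bf F}.
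\item[(ii)] Let $n\ge6$ in case {\bf A}, $n\ge10$ in case {\bf D}, and $n\ge5$ in cases {\bf C}, {\bf E}, {\bf F}. Then $\kappa_n\in\sZ^{(N')}$ only if $N$ divides $N'$, and $\kappa_n$ is not a polynomial over $\Q$ in values of the classical polylogarithms $\Li_k$ at roots of unity.
\end{itemize}
The ``if'' part of {\rm(i)} does not need the conjecture.
\end{theorem}

Throughout the paper $\beta(u,v)$ is Euler's beta function, $\omega=e^{2\pi i/3}$ and
\begin{equation}\label{g}
g(s)=\frac s2\beta(s,s)=\frac{\Gamma(1+s)^2}{\Gamma(1+2s)}=\exp\Bigl(\sum_{k\ge2}\frac{\zeta(k)}k(2-2^k)(-s)^k\Bigr).
\end{equation}
In case {\bf G} one has $\kappa(s)=g(s/2)^2$ by \cite[\S2]{RV}, which gives Theorem~\ref{thm-main}. From now on we consider the other five cases.

\section{Double integrals and a Fuchsian system}\label{sec:system}

Table~\ref{PQ} attaches two Laurent polynomials $P(x),Q(x)$ to each case. For $x>0$ we write
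\[
P=\rho\,e^{\ell},\qquad Q=\rho\,e^{-\ell},\qquad\rho>0 .
\]
Here $\ell$ is real in cases {\bf A}, {\bf C}, {\bf D}, while $\ell=i(2\arctan x-\frac\pi2)$ in case {\bf E} and $\ell=i(3\arctan x-\pi)$ in case {\bf F}. Thus $P+Q+2\rho>0$, and for $s>0$ we can define
\[
J_s(x)=\int_{-\infty}^\infty(P+Q+2\rho\cosh\tau)^{-s}\,d\tau .
\]

\begin{table}[ht]
\caption{Data for the double integrals.}\label{PQ}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cc|c|cc|cc}
case&$P$&$Q$&$d$&$x_0$&$x_0'$&$\eps$&$\nu$\\ \hline
{\bf A}&$1+x$&$(1+x)/x$&$6$&$1$&$-1$&$-1$&$1/2$\\
{\bf C}&$(1+x)^2/x$&$1$&$6$&$\omega$&$\omega^2$&$\omega^2$&$1/(\sqrt3\,i)$\\
{\bf D}&$(1+x)^2/x$&$(1+x)/x$&$5$&$0$&$-1$&$0$&$1$\\
{\bf E}&$-i(1+ix)^2/x$&$i(1-ix)^2/x$&$4$&$1$&$-1$&$-1$&$1/(4i)$\\
{\bf F}&$-(1+ix)^3/x^2$&$-(1-ix)^3/x^2$&$3$&$\sqrt3$&$-\sqrt3$&$-1$&$1/(4\sqrt3\,i)$
\end{tabular}
\end{table}

\begin{lemma}\label{double}
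The function $\delta$ is positive on $(0,c)$, and there is a constant $d>0$ such that
\begin{equation}\label{double-int}
M(s)=\frac1d\int_0^\infty J_s(x)\frac{dx}x\qquad(s>0).
\end{equation}
\end{lemma}

The values of $d$ in Table~\ref{PQ} are confirmed at the end of this section.

\begin{proof}
Put $\alpha_\pm=P+Q\pm2\rho$ and $\Delta=(1-\alpha_+t)(1-\alpha_-t)=1-2(P+Q)t+(P-Q)^2t^2$. Then $x^2\Delta$ is a quartic polynomial in $x$. The substitution $1/t=P+Q+2\rho\cosh\tau$ and Fubini's theorem give
\[
\int_0^\infty J_s(x)\frac{dx}x=\int_0^\infty t^{s-1}\tilde\delta(t)\,dt,\qquad\tilde\delta(t)=2\int_{x>0,\ \alpha_+(x)<1/t}\frac{dx}{\sqrt{x^2\Delta}} .
\]
With $y=\sqrt x+1/\sqrt x$, the function $\alpha_+$ equals $y^2+2y$, $(y+1)^2$ and $2y^2$ in cases {\bf A}, {\bf C} and {\bf E}. In case {\bf D} it equals $y^2(y+1)/(y-1)$ with $y=\sqrt{1+x}$. In these four cases $\alpha_+$ tends to infinity at $x=0,\infty$, and its only critical point is a nondegenerate minimum with value $1/c$. In case {\bf F} we have $\alpha_+=2(y+2)^2/(y+1)$ with $y=\sqrt{1+x^2}$. This even function has the same properties on the whole real line, with minimum $9$ at $x=0$.

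Therefore $\tilde\delta(t)=0$ for $t>c$. For $0<t<c$ it is positive and, up to a constant factor, it is a period of $dx/v$ on the curve $v^2=x^2\Delta$. It stays bounded as $t\to c$ because the minimum is nondegenerate. If we show that $L\tilde\delta=0$, then $\tilde\delta=d\cdot\delta$ and the lemma follows.

We have $\Delta^{-1/2}=\sum_nt^n\sum_k\binom nk^2P^kQ^{n-k}$. In cases {\bf A}, {\bf C}, {\bf D}, {\bf E} the constant term in $x$ of the coefficient of $t^n$ is respectively
\[
\sum_k\binom nk^3,\quad\sum_k\binom nk^2\binom{2k}k,\quad\sum_k\binom nk^2\binom{n+k}k,\quad\sum_k4^{n-2k}\binom n{2k}\binom{2k}k^2 .
\]
For the last sum use $\Delta=(1-4t)^2-4t^2(x+1/x)^2$. These are the coefficients of $\phi_0$, see~\cite{Zag}, so $2\pi i\,\phi_0$ is a period. The periods span a space of dimension at most two which is stable under monodromy, and the continuations of $\phi_0$ span the solutions of $L$. So the two spaces coincide.

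We reduce case {\bf F} to case {\bf C}. There $\Delta$ equals $\Delta_{\bf C}(U,t)=1-2(U+1)t+(U-1)^2t^2$ with $U=(1+x)^2/x$, and $\pi\phi_0=\int_0^4dU/\sqrt{U(4-U)\Delta_{\bf C}}$. By the same argument all periods of $dU/\sqrt{U(U-4)\Delta_{\bf C}}$ are solutions of $L_{\bf C}$. In case {\bf F} put $U=4/(1+x^2)$. Then
\[
P+Q=\frac{8(U-3)}{U-4},\qquad(P-Q)^2=\frac{64(U-1)^2}{U(U-4)},\qquad\frac{dx}x=\frac{2\,dU}{U(U-4)},
\]
whence $U(U-4)\Delta=\Delta_{\bf C}(U,1-8t)$. So $\tilde\delta(t)$ is a solution of $L_{\bf C}$ evaluated at $1-8t$. Finally, the formula $t^{-1}L=\frac d{dt}\,t(1-At+Bt^2)\frac d{dt}+Bt-\lambda$ shows that $t\mapsto1-8t$ transforms $t^{-1}L_{\bf C}$ into $-t^{-1}L_{\bf F}$.
\end{proof}

We can write $J_s=\beta(s,s)\rho^{-s}h(\ell)$, where
\[
h(\ell)=\frac1{\beta(s,s)}\int_{-\infty}^\infty(2\cosh\ell+2\cosh\tau)^{-s}d\tau .
\]
This function is even and holomorphic for $|\mathrm{Im}\,\ell|<\pi$, and $h(0)=1$. Its integrand $f$ satisfies $f_{\ell\ell}+2s\coth(\ell)f_\ell+s^2f=f_{\tau\tau}$. Hence
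\begin{equation}\label{h-ode}
h''+2s\coth(\ell)\,h'+s^2h=0,\qquad h(\ell)={}_2F_1\bigl(s,s;s+\tfrac12;-\sinh^2\tfrac\ell2\bigr).
\end{equation}
Consider the vector
\[
Y=\begin{pmatrix}Y_1\\Y_2\end{pmatrix}=g(s)\rho^{-s}\begin{pmatrix}h(\ell)\\h'(\ell)/s\end{pmatrix}=\frac s2\begin{pmatrix}J_s\\(Q-P)J_{s+1}\end{pmatrix}.
\]
The last equality comes from differentiating under the integral sign and using $P-Q=2\rho\sinh\ell$. Equation~\eqref{h-ode} becomes
\begin{equation}\label{system}
dY=s\,\Omega\,Y,\qquad\Omega=\begin{pmatrix}-d\log\rho&d\ell\\-d\ell&d\log\bigl(\rho/(P-Q)^2\bigr)\end{pmatrix}.
\end{equation}

The polynomial $x(P-Q)$ is quadratic, with the roots $x_0,x_0'$ of Table~\ref{PQ}. We pass to the coordinate $w=(x-x_0)/(x-x_0')$. The points $x=0,\infty$ become $w=\eps,1$, and
\[
\frac{dx}x=\frac{dw}{w-\eps}-\frac{dw}{w-1},\qquad\frac{dx}{x(P-Q)}=\nu\,\frac{dw}w .
\]
Table~\ref{w-data} shows that $\Omega=\sum_{a\in\Sigma}R_a\frac{dw}{w-a}$ with rational matrices $R_a$, where the set $\Sigma$ of finite poles consists of $0$ and some $N$th roots of unity. In that table $R=\frac12\left(\begin{smallmatrix}1&-1\\1&3\end{smallmatrix}\right)$. Both eigenvalues of $R$ equal $1$.

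\begin{table}[ht]
\caption{The system in the coordinate $w$.}\label{w-data}
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{c|ccc|c|cc}
case&$P$&$Q$&$P-Q$&$\rho_0$&$R_\eps$&$R_1$\\ \hline
{\bf A}&$\frac2{1-w}$&$\frac2{1+w}$&$\frac{4w}{1-w^2}$&$2$&$R^T$&$R$\\
{\bf C}&$\frac{(1-\omega^2w)^2}{(1-w)(1-\omega w)}$&$1$&$\frac{-3\omega^2w}{(1-w)(1-\omega w)}$&$1$&$R$&$R$\\
{\bf D}&$\frac1{w(1-w)}$&$\frac1w$&$\frac1{1-w}$&$1$&$\diag(1,-1)$&$R$\\
{\bf E}&$\frac{2(1+iw)^2}{1-w^2}$&$\frac{2(1-iw)^2}{1-w^2}$&$\frac{8iw}{1-w^2}$&$2$&$\mathrm{Id}$&$\mathrm{Id}$\\
{\bf F}&$\frac{8(1-\omega^2w)^3}{3(1-w)(1+w)^2}$&$\frac{8(1-\omega w)^3}{3(1-w)(1+w)^2}$&$\frac{8\sqrt3\,iw}{1-w^2}$&$\frac83$&$\diag(2,0)$&$\mathrm{Id}$
\end{tabular}
\end{table}

In cases {\bf A}, {\bf E}, {\bf F} the half-line $x>0$ becomes the interval $(-1,1)$. In case {\bf C} it becomes an arc of the unit circle. The disc $|w|<1$ is then the upper half of the $x$-plane, where $P\notin(-\infty,0]$, so $Y$ continues to the disc and we can move the path to pass through $0$. In these four cases $\ell=0$ and $\rho=\rho_0$ at $w=0$, we have $R_0=\diag(0,-2)$, and $Y$ is holomorphic at $0$ with value
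\[
Y^0=g(s)\rho_0^{-s}\begin{pmatrix}1\\0\end{pmatrix}.
\]
In case {\bf D} the path is $(0,1)$, and $w^{-s}Y$ is holomorphic at $0$ with value $Y^0$.

\begin{definition}\label{triple}
A \emph{triple} $\xi=(\eta,u_\eps,u_1)$ consists of a form $\eta=\sum_{a\in\Sigma}\eta_a\frac{dw}{w-a}$ with rows $\eta_a\in\Q^2$, and rows $u_q\in\Q^2$ with $u_qR_q=\eta_q$ for $q=\eps,1$. Outside case {\bf D} we also require $\eta_0Y^0=0$. We put
\[
\hat R_a=\begin{pmatrix}0&\eta_a\\0&R_a\end{pmatrix}\in M_3(\Q),\qquad T_w=\sum_{n\ge0}s^n\sum_{a_1,\dots,a_n\in\Sigma}I(0;a_1,\dots,a_n;w)\,\hat R_{a_n}\cdots\hat R_{a_1},
\]
with $T_0=\mathrm{Id}$, and define the power series
\[
\la\xi\ra=\bigl((1,-u_1)\,T_1-(1,-u_\eps)\,T_\eps\bigr)\begin{pmatrix}0\\Y^0\end{pmatrix}.
\]
\end{definition}

The series $\la\xi\ra$ is linear in $\xi$. It vanishes on the \emph{exact} triples $(u\Omega,u,u)$, $u\in\Q^2$, because then $(1,-u)\hat R_a=0$ for all $a$.

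\begin{lemma}\label{expansion}
Let $\xi$ be a triple. In case {\bf F} assume that the second entry of $u_\eps$ is zero. Then $\la\xi\ra$ converges for small $|s|$, and for small $s>0$ it equals $s\int_\eps^1\eta Y$.
\end{lemma}

\begin{proof}
For small $|s|$ the matrix $T_w$ is the fundamental solution of $dT=s\sum_a\hat R_a\frac{dw}{w-a}T$ of the shape $(\mathrm{Id}+O(w))w^{s\hat R_0}$. The behaviour of $Y$ at $0$ shows that $T_w\binom0{Y^0}=\binom FY$, where $F$ is a primitive of $s\eta Y$ along the path. Near $q=\eps,1$ we have $T_w=(\mathrm{Id}+O(z))z^{s\hat R_q}T_q$ in a local parameter $z$. Since $(1,-u_q)\hat R_q=0$, the row $(1,-u_q)T_w$ tends to $(1,-u_q)T_q$ as $w\to q$, uniformly for small $|s|$. So $\la\xi\ra$ is the difference of the limits of $F-u_qY$ at the two ends of the path.

It remains to see that $u_qY\to0$ for small $s>0$. This is clear when both eigenvalues of $R_q$ equal $1$, and at $q=0$ in case {\bf D}. At $q=\eps$ in case {\bf F} we need $Y_1\to0$. This holds because $\rho\to\infty$, while $h(\ell)$ stays bounded as $\ell\to-\pi i$ when $s<\frac12$.
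\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\xi_\kappa$ be the triple with $\eta=(\frac{dx}x,0)$ and
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
&{\bf A}&{\bf C}&{\bf D}&{\bf E}&{\bf F}\\ \hline
u_\eps&(\frac32,-\frac12)&(\frac32,\frac12)&(1,0)&(1,0)&(\frac12,0)\\
-u_1&(\frac32,\frac12)&(\frac32,\frac12)&(\frac32,\frac12)&(1,0)&(1,0)
\end{array}
\]
Let $\xi_\mu$ be the triple with $\eta=(0,\frac{dw}w)$ and $u_\eps=u_1=0$, except that $u_\eps=(0,-1)$ in case {\bf D}. Lemmas~\ref{double} and~\ref{expansion} give
\begin{equation}\label{explicit}
\kappa(s)=\frac2d\,\la\xi_\kappa\ra,\qquad\mu(s)=-\frac{2\nu}d\,\la\xi_\mu\ra .
\end{equation}
Since $\kappa_0=1$, the number $d/2$ is the first entry of $u_\eps-u_1$. This confirms the values of $d$ in Table~\ref{PQ}.

If $q$ is an $N$th root of unity, the substitution $w\mapsto qw$ shows that the coefficient of $s^n$ in $T_q\,(0,1,0)^T$ has entries in $\sZ_n^{(N)}$. (For $q\ne1$ we are outside case {\bf D}, so words with $a_1=0$ do not contribute.) The coefficient of $s^n$ in $g(s)\rho_0^{-s}$ also lies in $\sZ^{(N)}_n$, by~\eqref{g} and the identities $\log2=-\Li_1(-1)$ and $\log3=-\Li_1(\omega)-\Li_1(\omega^2)$. Hence $\kappa_n$ and $\mu_n/\nu$ lie in $\sZ_n^{(N)}$.
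\end{proof}

\section{Evaluating the first constants}\label{sec:values}

To prove Theorem~\ref{thm-values} it is quicker to expand~\eqref{double-int} directly than to reduce~\eqref{explicit}. For $P,Q>0$ the substitution $e^{\tau-\ell}=y/(1-y)$ gives
\begin{equation}\label{euler}
J_s=\int_0^1\frac{y^{s-1}(1-y)^{s-1}dy}{(Py+Q(1-y))^s}=\beta(s,s)P^{-s}\,{}_2F_1\Bigl(s,s;2s;1-\frac QP\Bigr).
\end{equation}
Inserting $(X+X')^{-s}=\frac1{2\pi i}\int\beta(s+v,-v)X^{-s-v}X'^{\,v}dv$ into this integral, we also get
\begin{equation}\label{barnes}
J_s=\frac1{2\pi i}\int_{\mathrm{Re}\,v=-s/2}\beta(s+v,-v)^2P^{-s-v}Q^v\,dv .
\end{equation}
We denote $\Psi(s)=\Gamma'(s)/\Gamma(s)-\Gamma'(1)=-\frac1s+\zeta(2)s-\zeta(3)s^2+\dots$

\medskip
\noindent{\it Proof of Theorem~\ref{thm-values}.}
\smallskip

(Case {\bf A}:) Here $\int_0^\infty P^{-s-v}Q^v\frac{dx}x=\beta(s+v,-v)$. So $6M(s)$ is the Barnes integral of $\beta(s+v,-v)^3$. Moving the contour across the triple pole at $v=0$ gives
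\[
\kappa(s)=\frac34s^2\Psi(s)^2+\frac14s^2\bigl(\Psi'(s)+\zeta(2)\bigr)+\frac{s^5}{12\pi i}\int_{\mathrm{Re}\,v=1/2}\frac{\Gamma(s+v)^3\Gamma(-v)^3}{\Gamma(1+s)^3}dv .
\]
The first two terms add up to
\[
1-\zeta(2)s^2+\zeta(3)s^3+\tfrac98\zeta(4)s^4+\bigl(\tfrac12\zeta(5)-\tfrac32\zeta(2)\zeta(3)\bigr)s^5+\bigl(\tfrac{19}8\zeta(6)+\tfrac34\zeta(3)^2\bigr)s^6+\dots
\]
The integral is holomorphic at $s=0$. Modulo $s^2$ its integrand is $-\pi^3f(v)/\sin^3\pi v$ with $f(v)=(1+3s\Psi(v))/v^3$. Summing the residues at $v=1,2,\dots$, we find that the third term is
\[
\frac{s^5}{12}\sum_{m\ge1}(-1)^m\bigl(f''(m)+\pi^2f(m)\bigr)+O(s^7).
\]
Its coefficient of $s^5$ is $-\frac{15}{16}\zeta(5)-\frac1{16}\pi^2\zeta(3)$, which completes row {\bf A}. Next,
\[
\Psi(m)=\sum_{k<m}\frac1k,\qquad\Psi'(m)=\zeta(2)-\sum_{k<m}\frac1{k^2},\qquad\tfrac12\Psi''(m)=-\zeta(3)+\sum_{k<m}\frac1{k^3},
\]
so its coefficient of $s^6$ is
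\[
\tfrac12\bigl(6\zeta(\bar5,1)+3\zeta(\bar4,2)+\zeta(\bar3,3)\bigr)+\tfrac{21}{16}\zeta(2)\zeta(4)+\tfrac38\zeta(3)^2+\tfrac{\pi^2}4\zeta(\bar3,1).
\]
By the shuffle product the sum in brackets equals $\frac12\Li_3(-1)^2=\frac9{32}\zeta(3)^2$. With $\zeta(2)\zeta(4)=\frac74\zeta(6)$ we obtain~\eqref{kappa6}.

\medskip
(Case {\bf C}:) Now the integral over $x$ equals $\beta(s+v,s+v)$. The same shift of the contour crosses a double pole and gives
\[
\kappa(s)=-\frac s3\,g(s)\bigl(4\Psi(s)-2\Psi(2s)\bigr)+O(s^4)=g(s)\bigl(1-\tfrac43\zeta(3)s^3\bigr)+O(s^4).
\]
As $g(s)=1-\zeta(2)s^2+2\zeta(3)s^3+\dots$, we get $\kappa_3=\frac23\zeta(3)$.

\medskip
(Case {\bf D}:) Here $1-Q/P=w$. Integrating the series in~\eqref{euler} term by term yields
\begin{equation}\label{D-series}
5M(s)=\beta(s,s)^2\sum_{m\ge0}t_m,\qquad t_m=\frac{(s)_m^3}{(2s)_m^2\,m!}.
\end{equation}
One checks that $mt_m-(m+1)t_{m+1}=s\,t_m\bigl(1-\frac{s(3m+5s)}{(m+2s)^2}\bigr)$, and $mt_m\to0$ for $s>0$. Hence
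\[
\sum_{m\ge0}t_m=\frac54+\sum_{m\ge1}\frac{s(3m+5s)}{(m+2s)^2}\,t_m .
\]
Define integers $p_k,p_k^*$ by
\[
p(u)=\frac{(1+u)^3}{(1+2u)^2}=1-u+\frac{u^2(3+5u)}{(1+2u)^2}=\sum_kp_ku^k,\qquad\frac{u^2}{(1+2u)^2}=\sum_kp_k^*u^k .
\]
Then $t_m=\frac s{4m}\prod_{0<k<m}p(s/k)$ for $m\ge1$. From this, and from~\eqref{D-series} at $s+1$, we obtain
\[
\kappa(s)=g(s)^2\Bigl(1+\frac15\sum_{n\ge2}U_ns^n\Bigr),\qquad\mu(s)=\frac{g(s)^2}5\sum_{n\ge2}V_ns^n,
\]
where
\[
U_n=\sum p_{k_1}p_{k_2}\cdots p_{k_r}\,\zeta(k_1,\dots,k_r),\qquad V_n=\sum p^*_{k_1}p_{k_2}\cdots p_{k_r}\,\zeta(k_1,\dots,k_r).
\]
Both sums run over the compositions of $n$ with $k_1\ge2$. The known reductions of multiple zeta values of small weight,~\cite{BBV}, give
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
n&U_n&V_n\\ \hline
2&3\zeta(2)&\zeta(2)\\
3&-10\zeta(3)&-5\zeta(3)\\
4&\frac{55}2\zeta(4)&\frac{65}4\zeta(4)\\
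5&-55\zeta(5)-7\zeta(2)\zeta(3)&-\frac{55}2\zeta(5)-9\zeta(2)\zeta(3)
\end{array}
\]
and
\begin{align*}
U_7&=-\tfrac{1715}8\zeta(7)-\tfrac{77}2\zeta(2)\zeta(5)-\tfrac{285}4\zeta(3)\zeta(4),\\
V_7&=-\tfrac{975}{16}\zeta(7)-\tfrac{59}2\zeta(2)\zeta(5)-125\zeta(3)\zeta(4).
\end{align*}
Multiplying by $g(s)^2$ we get row {\bf D}, together with the following values needed in Section~\ref{sec:sharp}:
\begin{equation}\label{D-values}
\begin{aligned}
&\mu_2=\tfrac15\zeta(2),\qquad\mu_3=-\zeta(3),\qquad\mu_5=\zeta(2)\zeta(3)-\tfrac{11}2\zeta(5),\\
&\mu_7=-\tfrac{195}{16}\zeta(7)+\tfrac{15}2\zeta(2)\zeta(5)-5\zeta(3)\zeta(4),\\
&\kappa_7=-\tfrac{55}8\zeta(7)-\tfrac52\zeta(2)\zeta(5)-\tfrac54\zeta(3)\zeta(4).
\end{aligned}
\end{equation}

\medskip
(Cases {\bf E} and {\bf F}:) Put $H(\psi)=h(i\psi)$. By~\eqref{h-ode} we have $H(\psi)=1+\frac12\psi^2s^2+O(s^3)$, and the two summation theorems of Gauss give
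\[
H(\pi)=\frac1{\cos\pi s},\qquad H\bigl(\tfrac\pi2\bigr)=\frac{g(s/2)}{g(s)}=1+\frac{\pi^2}8s^2-\frac74\zeta(3)s^3+\dots
\]
The local exponents at $\psi=\pm\pi$ are $0$ and $1-2s$, so $H$ is H\"older continuous on $[-\pi,\pi]$, uniformly for $|s|\le\frac14$. In the integrals below we subtract from $H$ its value at the singular endpoint. The remaining integral is then holomorphic at $s=0$.

In case {\bf E} the variable $\psi=-i\ell$ turns~\eqref{double-int} into
\[
\kappa(s)=s\,g(s)\int_0^{\pi/2}\Bigl(\frac{\cos\psi}2\Bigr)^s\frac{H(\psi)}{\cos\psi}\,d\psi=g(s/2)^2+\frac{s^3}2\int_0^{\pi/2}\frac{\psi^2-\pi^2/4}{\cos\psi}\,d\psi+O(s^4).
\]
The last integral is $-\frac72\zeta(3)$, so $\kappa_3=(\frac12-\frac74)\zeta(3)=-\frac54\zeta(3)$.

In case {\bf F} we put $x=\tan\vartheta$ and get
\[
\kappa(s)=\frac{2s}3\,g(s)\int_0^{\pi/2}(\cos\vartheta\sin^2\vartheta)^sH(3\vartheta-\pi)(\cot\vartheta+\tan\vartheta)\,d\vartheta .
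\]
Subtract $H(\pi)$ in the term with $\cot\vartheta$. Subtract $H(\frac\pi2)$ in the term with $\tan\vartheta$, and there replace $\vartheta$ by $\frac\pi2-\vartheta$. This gives
\[
\kappa(s)=g(s)\frac{\Gamma(1+s)\Gamma(1+\frac s2)}{\Gamma(1+\frac{3s}2)}\cdot\frac{H(\pi)+2H(\frac\pi2)}3-3s^3\int_0^{\pi/2}\vartheta(\pi-2\vartheta)\cot\vartheta\,d\vartheta+O(s^4).
\]
The last integral is $\frac74\zeta(3)$, so $\kappa_3=(2+\frac34-\frac76-\frac{21}4)\zeta(3)=-\frac{11}3\zeta(3)$.

\medskip
(The constant $\kappa_4$ in cases {\bf C}, {\bf E}, {\bf F}:) The coefficient of $s^4$ in~\eqref{refl} gives
\[
\kappa_4=\frac{\pi^4}{30}-\frac{\kappa_2^2}2+\frac B2\mu_2^2 .
\]
Since $J_1=2\ell/(P-Q)$, we have $\mu_2=M(1)=\frac\nu d\int_\eps^1\log(P/Q)\frac{dw}w$, with the logarithm vanishing at $w=0$. Expand it in powers of $w$ using Table~\ref{w-data}. The integral equals $3\sqrt3\,iC_3$, $8iC_4$ and $\frac{15}2\sqrt3\,iC_3$ in the three cases. Thus $\mu_2=\frac12C_3$, $\frac12C_4$ and $\frac58C_3$, which are the familiar Ap\'ery limits of these operators,~\cite{Zag}. The values of $\kappa_4$ follow.\qed

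\section{Motivic derivations}\label{sec:sharp}

In this section we assume the period conjecture and identify cyclotomic multiple zeta values with their motivic versions. We work in $\sZ=\sZ^{(N'')}$, where $N''$ is a multiple of $12$ and of every level under discussion. This algebra is then graded by weight. Let $\sL_r$ be its part of weight $r$ modulo products and modulo $\pi i$. We use the following facts from \cite{Gon,DG,Br12}; see \cite[\S\S2--3]{Gla} for an exposition.

Every linear form $\chi:\sL_r\to\Q$ defines a derivation $\partial$ of $\sZ$, said to have degree $r$, by
\begin{multline}\label{goncharov}
\partial I(a_0;a_1,\dots,a_n;a_{n+1})=\sum_{p=0}^{n-r}\chi\bigl(I(a_p;a_{p+1},\dots,a_{p+r};a_{p+r+1})\bigr)\\
\times I(a_0;a_1,\dots,a_p,a_{p+r+1},\dots,a_n;a_{n+1}).
\end{multline}
For a root of unity $\alpha$, the number $\partial\Li_k(\alpha)$ is $\chi(\Li_k(\alpha))$ if $k=r$ and is $0$ otherwise. The classes of $\zeta(3)$, $\zeta(5)$, $\sqrt3\,iC_3=\Li_2(\omega)-\Li_2(\omega^2)$ and $2iC_4=\Li_2(i)-\Li_2(-i)$ in $\sL$ are nonzero. A $p$-adic valuation $v$ of the cyclotomic field gives a form $\chi(\log y)=v(y)$ on $\sL_1$, and we call its derivation $\partial_v$. The Galois group of the cyclotomic field acts on $\sL_r$ through the points $a_i$.

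Derivations act on power series coefficientwise. For a triple $\xi$ and $a\in\Sigma$ put
\[
\begin{pmatrix}0&y_a\\0&\sigma_a\end{pmatrix}=\sum_{a_1,\dots,a_r\in\Sigma}\chi\bigl(I(0;a_1,\dots,a_r;a)\bigr)\hat R_{a_r}\cdots\hat R_{a_1}.
\]
This is zero for $a=0$. As $\chi$ kills shuffle products, $\sigma_a$ is a Lie polynomial of degree $r$ in the matrices $R_b$. By~\eqref{g} we have $\partial Y^0=e\,s^rY^0$ for some $e\in\Q$.

\begin{lemma}\label{derive}
Let $K$ be a rational diagonal matrix such that $S_a=\sigma_a+K$ commutes with $R_a$ for all $a\in\Sigma$. Then
\[
\eta_a'=\eta_aS_a-y_aR_a,\qquad u_q'=u_qS_q-y_q
\]
define a triple $\xi'$, and $\partial\la\xi\ra=s^r\la\xi'\ra+(e-K_{11})s^r\la\xi\ra$. The series $\la\xi'\ra$ does not change if one row vector is added to all the $y_a$.
\end{lemma}

\begin{proof}
Commutation gives $u'_qR_q=\eta'_q$, and $\eta_0'Y^0=K_{11}\eta_0Y^0$. So $\xi'$ is a triple. Put $\hat S_a=\left(\begin{smallmatrix}0&y_a\\0&S_a\end{smallmatrix}\right)$. Modulo products, iterated integrals are additive under composition of paths. Hence applying~\eqref{goncharov} to $T_q$ inserts $s^r(\hat S_{a_{p+1}}-\hat S_{a_p})$ between $\hat R_{a_{p+1}}$ and $\hat R_{a_p}$, in all positions including the two ends. Collecting terms, we get
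\[
\partial T_q=s^r\bigl(\hat S_qT_q+\dot T_q-T_q\hat S_0\bigr),
\]
where $\dot T_q$ is the derivative of $T_q$ when each $\hat R_a$ moves in the direction $[\hat R_a,\hat S_a]=\left(\begin{smallmatrix}0&\eta'_a\\0&0\end{smallmatrix}\right)$. The only nonzero block of $\dot T_q$ is the upper right block of the matrix $T_q'$ attached to $\xi'$. Also $(1,-u_q)\hat S_q=(0,-u_q')$. Therefore
\[
(1,-u_q)\bigl(\hat S_qT_q+\dot T_q\bigr)\binom0{Y^0}=(1,-u'_q)\,T'_q\binom0{Y^0}.
\]
The term $-T_q\hat S_0$ and the derivative of $Y^0$ contribute $(e-K_{11})s^r\la\xi\ra$. Finally, a common shift of the $y_a$ changes $\xi'$ by an exact triple.
\end{proof}

Put $\tilde\mu=\mu/\nu$, a series with coefficients in $\sZ$.

\begin{lemma}\label{degree1}
In cases {\bf A}, {\bf C}, {\bf E}, {\bf F} one has $\partial_v\kappa=0$ and $\partial_v\tilde\mu=-v(B)\,s\,\tilde\mu$.
\end{lemma}

\begin{proof}
Write $v_a(f)$ for the valuation of the leading coefficient of $f$ in powers of $w-a$. Table~\ref{w-data} shows that $v_0\bigl(\rho/(P-Q)^2\bigr)=-v(B)$. Take $K=\diag(-v(\rho_0),-v(B))$. Then $e=K_{11}$ and
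\[
S_a=\begin{pmatrix}-v_a(\rho)&v_a(e^\ell)\\-v_a(e^\ell)&v_a\bigl(\rho/(P-Q)^2\bigr)\end{pmatrix},
\]
while $R_a$ is the same matrix with $\ord_a$ in place of $v_a$. With $z=P/Q$ we have $e^{2\ell}=z$ and $\rho^2/(P-Q)^2=z/(1-z)^2$. So $[R_a,S_a]$ is a multiple of $\ord_a(z)v_a(1-z)-v_a(z)\ord_a(1-z)$. This vanishes because the tame symbol of $z$ and $1-z$ is trivial. Thus Lemma~\ref{derive} applies.

For $\xi_\mu$ we have $y_a=(0,v_a(w))=0$, and hence $\xi_\mu'=-v(B)\xi_\mu$.

For $\xi_\kappa$ we may take $y_a=(v_a(x),0)$. A change of local parameter at $a$ adds a multiple of $\ord_a$ to $v_a$, which affects neither $\eta'_a$ nor $u'_q$. So we may use the parameters $x-x(a)$ and $1/x$. If $x(a)\ne0,\infty$, then $\eta_a=0$, and either $x(a)$ is a root of unity or the first row of $R_a$ is zero. Hence $\eta'_a=0$. At $x=0,\infty$ the leading coefficients of $x,P,Q$ are roots of unity, so $y_q=0$ and $S_q=\diag(0,-2v_q(P-Q))$. In cases {\bf A}, {\bf C} this matrix is zero, and in cases {\bf E}, {\bf F} the second entry of $u_q$ is zero. Hence $u'_q=0$, and $\xi'_\kappa=0$.
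\end{proof}

\begin{lemma}\label{degree2}
In cases {\bf C}, {\bf E}, {\bf F} a derivation of degree $2$ satisfies $\partial\kappa=b\,s^2\tilde\mu$ with $b\in\Q$. Here $b\ne0$ if $\chi(\sqrt3\,iC_3)\ne0$ in cases {\bf C}, {\bf F}, and if $\chi(2iC_4)\ne0$ in case {\bf E}.
\end{lemma}

\begin{proof}
The scalar part of $\Omega$ does not contribute to $\sigma_a$. So the entries of $\sigma_a$ are values of $\chi$ on double integrals of $d\log z$ and $d\log(1-z)$ from $z=1$ to $z(a)$. By Table~\ref{w-data} we have $z(a)\in\{0,\pm1,\infty\}$. These integrals are combinations of $\pi^2$ and products of logarithms, so $\sigma_a=0$. We take $K=0$ and note that $e=0$.

For $\xi_\kappa$ the row $y_a$ is the value of $\chi$ on $\int_{x_0}^{x(a)}(-\log\rho,\ell)\frac{dx}x$. After a common shift of the $y_a$, its entries are fixed linear combinations of $\chi(\Li_2(-x(a)))$ in case {\bf C} and of $\chi(\Li_2(\pm ix(a)))$ in cases {\bf E}, {\bf F}. For $a\ne0$ the arguments lie in $\{0,\pm1,\infty\}$, so $y_a=0$. Thus $u'_q=0$ and $\eta'=-y_0R_0\frac{dw}w$. Since $R_0=\diag(0,-2)$, the triple $\xi'_\kappa$ is a rational multiple of $\xi_\mu$. For the last claim apply $\partial$ to the value of $\kappa_4$ in Table~\ref{values}.
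\end{proof}

\begin{lemma}\label{degree-odd}
In cases {\bf A}, {\bf D} a derivation of odd degree $r\ge3$ maps $\kappa$ and $\mu$ into $s^r(\Q\kappa+\Q\mu)$.
\end{lemma}

\begin{proof}
For traceless $2\times2$ matrices one has $[X,[X,X']]=2\,\mathrm{tr}(X^2)X'-2\,\mathrm{tr}(XX')X$. Hence every Lie polynomial of odd degree in $X,X'$ lies in their span. Let $R_a^\circ$ be the traceless part of $R_a$. In case {\bf D} we have $\Sigma=\{0,1\}$. In case {\bf A} we have $\Sigma=\{0,\pm1\}$ and $R_0^\circ+R_1^\circ+R_{-1}^\circ=0$. In both cases $\sigma_1=e_0R_0^\circ+e_1R_1^\circ$ with $e_0,e_1\in\Q$. In case {\bf A} the map $w\mapsto-w$ conjugates $\Omega$ by $\diag(1,-1)$, so $\sigma_{-1}=e_0R_0^\circ+e_1R_{-1}^\circ$. Lemma~\ref{derive} therefore applies with $K=-e_0R_0^\circ$. It remains to show that $\la\xi\ra\in\Q\kappa+\Q\mu$ for every triple $\xi$.

In case {\bf D} the matrices $R_0,R_1$ are invertible. So the triples form a space of dimension $4$, in which the exact ones have dimension $2$. The claim follows because $\kappa$ and $\mu$ are linearly independent.

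In case {\bf A} we use Lemma~\ref{expansion}. The function $Y_1$ is even in $w$ and $Y_2$ is odd. So $\la\xi\ra/s$ is a rational combination of the integrals over $(-1,1)$ of $Y_1\frac{dx}x$, $Y_2\frac{dw}w$ and $Y_2\,d\log(1-w^2)$. The first two give $\kappa$ and $\mu$. The third reduces to them, since $Y_2(\pm1)=0$ and
\[
\frac1s\,dY_2=-\frac12Y_1\frac{dx}x+\frac32Y_2\,d\log(1-w^2)-2Y_2\frac{dw}w .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
We begin with the unconditional part of (i). Outside case {\bf D} it is contained in Theorem~\ref{thm-values}. In case {\bf D} both $\kappa_n$ and $\mu_n$ lie in $\sZ_n^{(1)}$, and this space consists of polynomials in zeta values for $n\le7$ and $n=9$,~\cite{BBV}. Formula~\eqref{refl} expresses $\kappa_8$ through $\pi^8$ and coefficients of smaller weight.

We turn to (ii). Since $\delta>0$ on $(0,c)$ and $c<1$, we have
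\begin{equation}\label{nonzero}
\mu_{n+2}=\frac1{n!}\int_0^c\log^n(t)\,\delta(t)\,dt\ne0\qquad\text{for all }n\ge0 .
\end{equation}
Choose derivations $\partial_2,\partial_3,\partial_5$ of degrees $2,3,5$ such that $\partial_3\zeta(3)=\partial_5\zeta(5)=1$ and $b\ne0$ in Lemma~\ref{degree2}. Let $v$ lie over a prime dividing $B$. In cases {\bf C}, {\bf E}, {\bf F}, Lemmas~\ref{degree1} and~\ref{degree2} give
\begin{equation}\label{comm-CEF}
[\partial_v,\partial_2]\kappa=\partial_v\partial_2\kappa=-b\,v(B)\,s^3\tilde\mu .
\end{equation}
In case {\bf A}, Lemma~\ref{degree-odd} and $\kappa_3=\zeta(3)$ give $\partial_3\kappa=s^3(\kappa+b'\mu)$. Here $b'\ne0$ because $\partial_3\kappa_5=-\frac5{16}\pi^2\ne\kappa_2$. Hence
\begin{equation}\label{comm-A}
[\partial_v,\partial_3]\kappa=\partial_v\partial_3\kappa=-b'\,v(B)\,s^4\mu .
\end{equation}
In case {\bf D}, Table~\ref{values} and~\eqref{D-values} determine the coefficients in Lemma~\ref{degree-odd}:
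\[
\partial_3\binom\kappa\mu=s^3\begin{pmatrix}2&-1\\-1&-2\end{pmatrix}\binom\kappa\mu,\qquad\partial_5\binom\kappa\mu=s^5\begin{pmatrix}1&-\frac{11}2\\-\frac{11}2&-1\end{pmatrix}\binom\kappa\mu .
\]
It follows that $[\partial_3,\partial_5]\kappa=20\,s^8\mu$.

By~\eqref{nonzero}, in each case the commutator is nonzero on $\kappa_n$ for all $n$ in the range of (ii). But a commutator is a derivation which kills every $\Li_k(\alpha)$. So $\kappa_n$ is not a polynomial in these numbers.

Now suppose that $\kappa_n\in\sZ^{(N')}$ with $n$ in the same range. By~\eqref{goncharov} our derivations preserve $\sZ^{(N')}$. If the prime $p$ below $v$ does not divide $N'$, then $\partial_v$ kills $\sZ^{(N')}$, because differences of distinct $N'$th roots of unity are units at $p$. Hence \eqref{comm-CEF} and~\eqref{comm-A} show that every prime factor of $B$ divides $N'$. This gives $N\mid N'$ in cases {\bf A}, {\bf C}, {\bf F}, and in case {\bf D} there is nothing to prove.

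In case {\bf E} suppose that $4\nmid N'$. Take a Galois automorphism $\tau$ which fixes the $N'$th roots of unity and sends $i$ to $-i$, and let $\chi$ be the form defining $\partial_2$. The form $\chi-\chi\circ\tau$ is nonzero on $2iC_4$, and its derivation kills $\sZ^{(N')}$. This contradicts Lemma~\ref{degree2} and~\eqref{nonzero}, so (ii) is proved.

Part (ii) implies the ``only if'' part of (i), except for $n=4$ in cases {\bf C}, {\bf E}, {\bf F}. There $\partial_2\kappa_4\ne0$, whereas $\partial_2$ kills all zeta values.
\end{proof}

\end{document}
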